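\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand\bbC{{\mathbb C}}
\newcommand\bbP{{\mathbb P}}
\newcommand\bbQ{{\mathbb Q}}
\newcommand\bbR{{\mathbb R}}
\newcommand\bG{{\mathbf G}}
\newcommand\cP{{\mathcal P}}
\newcommand\cV{{\mathcal V}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fh{{\mathfrak h}}
\newcommand\fp{{\mathfrak p}}
\newcommand\sA{{\mathscr A}}
\newcommand\sB{{\mathscr B}}
\newcommand\sE{{\mathscr E}}
\newcommand\sF{{\mathscr F}}
\newcommand\sK{{\mathscr K}}
\newcommand\sL{{\mathscr L}}
\newcommand\sO{{\mathscr O}}
\newcommand\sV{{\mathscr V}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SU}{SU}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
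\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Strictly nef subsheaves of tangent bundles and Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J40, 14J60, 14G35, 14G05, 32Q45}
\keywords{strictly nef, flat projective bundle, Shimura variety, Lang's conjecture}

\begin{document}

\begin{abstract}
Let $X$ be a projective manifold whose tangent bundle contains a strictly nef locally free subsheaf of rank $r$. By a theorem of Liu, Ou and Yang, $X$ is a projective bundle over a hyperbolic manifold $T$. We show that a finite \'etale cover of $T$ maps to a compact Shimura variety with fibers of dimension at most $r$. Conversely, Shimura varieties provide examples for every $r$ and every dimension of $T$. This leads to a classification when $r=1$, and to Lang's conjecture on the rational points of $T$ in a large range of cases.
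\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Projective space is the only projective manifold with positive tangent bundle, by the theorems of Mori \cite{Mori} and Siu--Yau \cite{SY}. The hypothesis has been weakened in two directions. In the first, ampleness is replaced by nefness. Campana and Peternell \cite{CP} conjectured that the Fano manifolds which then appear are homogeneous, and a proof has recently been announced by Jiang and Li \cite{JL}. In the second, positivity is imposed only on a subsheaf. Extending work of Wahl, Andreatta and Wi\'sniewski \cite{AW} showed that one ample locally free subsheaf of $T_X$ forces $X\cong\bbP^n$.

Strict nefness lies between ampleness and nefness. A vector bundle $\sF$ is \emph{strictly nef} if $\sO_{\bbP(\sF)}(1)$ has positive degree on every curve. For $T_X$ itself this condition still characterizes $\bbP^n$ \cite{LiOY}. For subsheaves it does not. Mumford found strictly nef Hermitian flat bundles $\sE$ of rank two on curves $C$ of genus at least two \cite[I, Example 10.6]{Har}, and for these $T_{\bbP(\sE)/C}$ is strictly nef. After Druel \cite{Dru} had treated line bundles, Liu, Ou and Yang proved the following.

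\begin{thm}\cite[Theorems 1.3 and 8.1]{LOY}\label{thm:LOY}
Let $X$ be a complex projective manifold and let $\sF\subseteq T_X$ be a strictly nef locally free subsheaf of rank $r>0$. Then $X$ is a projective bundle over a hyperbolic projective manifold $T$. If $\dim T>0$, there is a flat $\bbP^e$-subbundle $Q\subseteq X$ with $T_{Q/T}$ strictly nef, where either $e=r$, $Q=X$ and $\sF\cong T_{X/T}$, or $e=r-1\geqslant1$.
\end{thm}

The base $T$ is also canonically polarized \cite{LOWYZ}. To turn Theorem \ref{thm:LOY} into a classification, one has to know which manifolds $T$ occur. In the examples of \cite{LOY} they are all curves. We show that, apart from at most $r$ dimensions, the base is always of arithmetic origin.

\begin{thm}\label{thm:main}
In the situation of Theorem \ref{thm:LOY}, there are a finite \'etale cover $T'\to T$ and a morphism $f\colon T'\to S$ to a compact Shimura variety such that every fiber of $f$ has dimension at most $r$.
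\end{thm}

\noindent Our Shimura varieties are connected, and a point is allowed (see Section \ref{sec:examples}). The conclusion is stronger when the rank is small or the monodromy of $Q$ is as large as possible.

\begin{thm}\label{thm:finite}
In the situation of Theorem \ref{thm:LOY}, assume that $\dim T>r$ and that one of the following holds:
\begin{enumerate}
\item $r\leqslant2$;
\item $Q$ is defined by a representation $\pi_1(T)\to\PU(e+1)$ with dense image.
\end{enumerate}
Then $f$ can be chosen finite, with $S$ of type $A$. In case (2), $Q\times_TT'$ is the pullback of the flat projective bundle on $S$ given by a compact real place.
\end{thm}

Such manifolds exist in every rank and every dimension.

\begin{thm}\label{thm:existence}
For all $r,m\geqslant1$ there is an $m$-dimensional submanifold $T$ of a compact Shimura variety which carries a strictly nef flat bundle $\sE$ with dense monodromy in $\SU(r+1)$. The rank $r$ bundle $T_{\bbP(\sE)/T}$ is then strictly nef.
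\end{thm}

For line bundles, these results identify the higher dimensional analogues of Mumford's ruled surfaces completely.

\begin{cor}\label{cor:rank-one}
Let $X\not\cong\bbP^n$ be a projective manifold of dimension $n\geqslant3$. The following are equivalent.
\begin{enumerate}
\item $T_X$ contains a strictly nef invertible subsheaf.
\item $X$ is a $\bbP^1$-bundle over a manifold $T$ with the following property. Some finite \'etale cover $T'$ of $T$ has a finite morphism to the Shimura variety of a quaternion algebra over a totally real field, and $X\times_TT'$ is the pullback of the flat $\bbP^1$-bundle given by a definite real place of the algebra.
\end{enumerate}
\end{cor}

Since $T$ is hyperbolic, Lang's conjecture \cite{Lang} predicts that it has only finitely many rational points. Combining the above with Faltings' theorem on abelian varieties, we obtain an arithmetic counterpart of Theorem \ref{thm:LOY}.

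\begin{thm}\label{thm:lang}
In the situation of Theorem \ref{thm:LOY}, assume that $T$ is defined over a number field $k$.
\begin{enumerate}
\item If $r=1$, or if the assumptions of Theorem \ref{thm:finite} hold, then $T(k)$ is finite.
\item If $r\leqslant6$ and $\dim T>r$, then $T(k)$ is not Zariski dense in $T$.
\end{enumerate}
\end{thm}

These results fall short of a full classification. Theorem \ref{thm:main} says nothing when $\dim T\leqslant r$. Mumford's bundles vary in moduli, so the bound in Theorem \ref{thm:finite} is optimal for $r=1$, but we do not know whether it is optimal for $r\geqslant2$. The restriction $r\leqslant6$ serves to exclude Shimura varieties which are not of abelian type.

Strict nefness enters the proof through a unitary representation of $\pi_1(T)$ which is not virtually abelian on any curve. We analyze its simple factors along the lines of the rank two theorem of Corlette and Simpson \cite{CS}. Factorization theorems of Zuo, Katzarkov and Jost--Zuo give rigidity and integrality, and Simpson's theory gives variations of Hodge structure. The Ax--Schanuel theorem \cite{BT,BCFN} then shows that the period domains are Hermitian symmetric. The idea that Griffiths transversality forces atypical intersections is taken from Baldi, Klingler and Ullmo \cite{BKU}. The resulting statement on representations, Theorem \ref{thm:rep}, is assembled from these known methods. We use it as a tool and make no claim of priority for it.

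Section \ref{sec:pre} collects facts on monodromy groups, and Section \ref{sec:monodromy} constructs the unitary representation. Section \ref{sec:examples} contains the examples and the proof of Theorem \ref{thm:existence}. It also shows that the Campana--Peternell statement, unlike Mori's, does not extend to subsheaves. Theorem \ref{thm:rep} is proved in Section \ref{sec:rep}. Theorems \ref{thm:main} and \ref{thm:finite} and Corollary \ref{cor:rank-one} follow in Section \ref{sec:structure}, and Theorem \ref{thm:lang} in Section \ref{sec:arith}.

\section{Preliminaries}\label{sec:pre}

Varieties are irreducible and defined over $\bbC$ unless stated otherwise, and $\bbP(\sE)$ is the bundle of hyperplanes in $\sE$. A vector bundle is strictly nef if and only if, after pullback by any nonconstant map from a smooth projective curve, all its quotient line bundles have positive degree \cite[Proposition 2.1]{LiOY}. We often use that a dominant morphism of smooth varieties maps the fundamental group onto a subgroup of finite index.

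In this section $T$ is a projective manifold, $G$ is a simple complex algebraic group of adjoint type with Lie algebra $\fg$, and $\rho\colon\pi_1(T)\to G$ has Zariski dense image. We set
\[
\delta(G)=\min\{\dim G/P \mid P\subsetneq G \text{ parabolic}\}.
\]
A maximal torus acts faithfully on $G/P$, so $\rk G\leqslant\delta(G)$. A nontrivial irreducible $\fg$-module has dimension at least $\delta(G)+1$, as one sees from the closed orbit in its projectivization.

\subsection{Monodromy of subvarieties}
The \emph{monodromy} of a closed subvariety $Z\subseteq T$ is the image under $\rho$ of the fundamental group of a resolution of $Z$, or equivalently of any smooth dense open subset of $Z$. We call $Z$ \emph{$\rho$-finite} if its monodromy is finite. Every subvariety of $Z$ is dominated by a subvariety of the resolution, so subvarieties of $\rho$-finite varieties are $\rho$-finite. The next lemma is standard in the theory of Shafarevich maps \cite{Kol}.

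\begin{lemma}\label{lem:general}
There is a countable union $\Sigma\subset T$ of proper subvarieties, independent of $\rho$, with the following property. If $Z\not\subseteq\Sigma$, then the monodromy of $Z$ is Zariski dense or trivial. In the second case, every point of $T$ lies on a $\rho$-finite subvariety of dimension $\dim Z$.
\end{lemma}

\begin{proof}
Stratifying the Chow variety and resolving generic fibers, we get countably many smooth projective families $\mathcal Z_i\to B_i$ over smooth varieties, with maps $p_i\colon\mathcal Z_i\to T$, such that the fibers are resolutions of subvarieties of $T$ and every subvariety occurs. Let $\Sigma$ be the union of the closures of the images of the non-dominant $p_i$.

A subvariety $Z\not\subseteq\Sigma$ belongs to a family with $p_i$ dominant. The image of $\pi_1(\mathcal Z_i)$ in $G$ is then Zariski dense, and it normalizes the monodromy of a fiber. Since $G$ is simple and adjoint, this monodromy is Zariski dense or trivial.

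Assume that it is trivial, and let $t\in T$. Since $p_i$ is dominant, there are a smooth pointed curve $(B,0)$ and a map $B\setminus\{0\}\to B_i$ whose limit cycle contains $t$. Let $\mathcal Y\to B$ be the normalization of the corresponding family in $B\times T$. After a finite base change, its fiber over $0$ is generically reduced. Choose a component $Y$ of this fiber whose image contains $t$. It has dimension $\dim Z$ and maps finitely to $T$. The map $\mathcal Y\to B$ is smooth along a dense open subset of $Y$. Any loop in this subset can be pushed into the smooth locus of a nearby fiber, and so has trivial image in $G$. Hence the image of $Y$ is $\rho$-finite.
\end{proof}

We define the \emph{Shafarevich dimension} $s(\rho)$ as the least codimension of a $\rho$-finite subvariety not contained in $\Sigma$. It depends only on $\ker\rho$.

\subsection{Results from non-abelian Hodge theory}
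We use the factorization theorem for unbounded representations in the following weak form.

\begin{thm}[\cite{Zuo,JZ}, see also \cite{Kat}]\label{thm:zuo}
Let $H$ be an absolutely simple group over a finite extension $L$ of $\bbQ_p$, and let $\tau\colon\pi_1(T)\to H(L)$ have Zariski dense and unbounded image. Then, on a generically finite cover of $T$, the representation $\tau$ is pulled back from a variety of dimension at most $\rk H$. In particular, a general point of $T$ lies on a $\tau$-finite subvariety of codimension at most $\rk H$.
\end{thm}

The representation $\rho$ is \emph{rigid} if its conjugacy class is open in $\Hom(\pi_1(T),G)$.

\begin{thm}\cite[Lemmas 4.4 and 4.5]{Sim}\label{thm:simpson}
If $\rho$ is rigid, then the real Zariski closure of its image is a real form of $G$, and $\Ad\rho$ underlies a polarized real variation of Hodge structure of weight zero. At every point the Hodge decomposition $\fg=\bigoplus_j\fg^j$ is a Lie algebra grading, and multiplication by $(-1)^j$ on $\fg^j$ is a Cartan involution of the real form.
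\end{thm}

\subsection{The Ax--Schanuel theorem}
Let $\cP=(\widetilde T\times G)/\pi_1(T)$ be the flat principal bundle of $\rho$. Both $\cP$ and its connection are algebraic by GAGA. The following is a special case of \cite[Theorem A]{BCFN}. We include the short argument, which is theirs.

\begin{lemma}\label{lem:AS}
Let $\cV$ be an irreducible analytic germ in a horizontal leaf of $\cP$, and let $V$ be its Zariski closure. If $\dim V<\dim\cV+\dim G$, then the closure $Z$ of the image of $V$ in $T$ does not have Zariski dense monodromy.
\end{lemma}

\begin{proof}
Let $\omega$ be the connection form. In a flat local trivialization it is $g^{-1}dg$, where $g$ is the coordinate in $G$. Let $V^\circ$ be the Zariski open set of smooth points of $V$ at which $\omega|_V$ has maximal rank, say $l$. This set meets $\cV$, and $g$ is constant on $\cV$. Hence $l\leqslant\dim V-\dim\cV<\dim G$.

Locally, $g$ maps $V^\circ$ submersively onto a submanifold $M\subset G$, and $\omega(T_vV)=g(v)^{-1}T_{g(v)}M$. Thus the algebraic map $v\mapsto\omega(T_vV)$ to the Grassmannian of $\fg$ is locally constant on $\cV\cap V^\circ$. By Zariski density it is constant on $V^\circ$; let $\fh$ be its value. Then $M$ is an integral manifold of the left invariant distribution $\fh$, so $\fh$ is a proper subalgebra.

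Let $H$ be the smallest algebraic subgroup whose Lie algebra contains $\fh$. By Chevalley's theorem its derived algebra is $[\fh,\fh]$, so $H\neq G$. The image of $V^\circ$ in $\cP/H$ is constructible and horizontal. It therefore defines a flat multisection over a dense open subset of $Z$. Consequently the monodromy of $Z$ has a finite orbit on $G/H$.
\end{proof}

\section{Monodromy of strictly nef subsheaves}\label{sec:monodromy}

We keep the notation of Theorem \ref{thm:LOY} and assume $\dim T>0$. The projective bundle $Q\times_TQ\to Q$ has a section, so it equals $\bbP(\sE)$ for a vector bundle $\sE$ of rank $e+1$ on $Q$. Its relative anticanonical class is the pullback of $\det T_{Q/T}$, which is nef. By \cite[IV, Theorem 4.1]{Nak}, $\sE$ has a filtration by subbundles whose graded pieces $\sE_i$ are projectively Hermitian flat and satisfy
\begin{equation}\label{eq:slopes}
c_1(\sE_i)/r_i\equiv c_1(\sE)/(e+1),\qquad r_i=\rk\sE_i.
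\end{equation}
Since $\pi_1(Q)=\pi_1(T)$, the bundles $\bbP(\sE_i)$ define a representation
\[
\varrho\colon\pi_1(T)\longrightarrow\prod_i\PU(r_i).
\]
If $Q$ is defined by a representation in $\PU(e+1)$, we use the trivial filtration and take $\varrho$ to be that representation.

Let $K$ be the identity component of the closure of the image of $\varrho$. Write its adjoint group as a product $K_1\times\dots\times K_a$ of compact simple groups, and let $G_j$ be the complexification of $K_j$.

\begin{lemma}\label{lem:curves}
The monodromy under $\varrho$ of a curve in $T$ is never virtually abelian. In particular $a\geqslant1$.
\end{lemma}

\begin{proof}
Suppose otherwise. Lift the curve to a curve in $Q$ and pass to a finite cover. We get a smooth projective curve $C\to Q$, not contracted in $T$, whose monodromy lies in a torus. Up to conjugation, this torus is diagonal in each $\PU(r_i)$. Hence $\sE_i|_C$ is a direct sum of line bundles of equal degree. By \eqref{eq:slopes}, $\sE|_C$ has a filtration whose graded pieces are line bundles, all of the same degree.

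Let $\sL'$ be the first piece, $\sL$ the last one, and $\sK$ the kernel of $\sE|_C\to\sL$. Since $e\geqslant1$, $\sL'$ is a subbundle of $\sK$. The quotient $\sL$ defines a section of $\bbP(\sE|_C)=Q\times_TC$, and so a nonconstant map $\nu\colon C\to Q$ with $\nu^*T_{Q/T}\cong\sK^*\otimes\sL$. This bundle has the quotient $\sL'^*\otimes\sL$ of degree zero, which contradicts the strict nefness of $T_{Q/T}$.
\end{proof}

\begin{lemma}\label{lem:sum}
We have $\sum_{j=1}^a\delta(G_j)\leqslant e$.
\end{lemma}

\begin{proof}
The Lie algebra of $\prod G_j$ acts faithfully on $\bigoplus\bbC^{r_i}=\bbC^{e+1}$. Each irreducible summand is a tensor product $U=\bigotimes U_j$ of irreducible modules over the factors, and
\[
\dim U-1\geqslant\sum_j(\dim U_j-1)\geqslant\sum_{j\,:\,\dim U_j>1}\delta(G_j).
\]
Every factor acts nontrivially on some summand, so it suffices to add these inequalities.
\end{proof}

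\section{Flat bundles on Shimura varieties}\label{sec:examples}

Let $\bG$ be an absolutely almost simple group over a totally real field $F$. For a real place $\sigma$, write $\bG_\sigma$ for the identity component of the corresponding real Lie group. Assume that every $\bG_\sigma$ is compact or of Hermitian type, and that they are not all compact. Let $D$ be the product of their symmetric spaces, and let $\Gamma\subset\bG(F)\cap\prod\bG_\sigma$ be a torsion-free arithmetic subgroup. By a \emph{Shimura variety} we mean a finite product of manifolds $\Gamma\backslash D$ of this kind. The \emph{type} of a factor is the Dynkin type of $\bG$.

If some $\bG_{\sigma_0}$ is compact, then $\bG$ is anisotropic and $\Gamma\backslash D$ is a projective manifold. The homomorphism $\Gamma\to\bG_{\sigma_0}$ defines the flat bundles \emph{given by the place $\sigma_0$}.

\subsection{A criterion for strict nefness}

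\begin{prop}\label{prop:criterion}
Assume that $\bG_{\sigma_0}=\SU(r+1)$ and that every noncompact $\bG_\sigma$ is $\SU(r,1)$. Assume also that no element $\gamma\neq1$ of $\Gamma\subset\SU(r+1)$ has the eigenvalue $1$. Then the flat bundle $\sE$ of rank $r+1$ on $S=\Gamma\backslash D$ given by $\sigma_0$ is strictly nef, and so is $T_{\bbP(\sE)/S}$.
\end{prop}

\begin{proof}
Let $\nu\colon C\to S$ be a map from a smooth projective curve such that $\nu^*\sE$ has a quotient line bundle of degree at most zero. We must show that $\nu$ is constant. Since $\nu^*\sE$ is Hermitian flat, the quotient is a flat direct summand. Thus the image $\Lambda\subseteq\Gamma$ of $\pi_1(C)$ preserves a line in $\bbC^{r+1}$. Every commutator in $\Lambda$ then has the eigenvalue $1$, so $\Lambda$ is abelian.

Fix a noncompact place, with Hermitian form $\langle\,,\rangle$ of signature $(r,1)$. The corresponding factor of $D$ is the ball of negative lines. The abelian group $\Lambda$ has a common eigenvector $v$ with $\langle v,v\rangle\leqslant0$. Indeed, if a common eigenvector is positive, we pass to its orthogonal complement and argue by induction. The function
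\[
[z]\longmapsto\log\frac{|\langle z,v\rangle|^2}{-\langle z,z\rangle}
\]
is smooth on the ball, because $z^\perp$ is positive definite. It is a potential for the invariant K\"ahler form, and elements of $\Lambda$ change it by additive constants. Hence this form pulls back to an exact form on $C$. Summing over the noncompact places, we find that $\nu$ has area zero, so it is constant.

Finally, by the Euler sequence $T_{\bbP(\sE)/S}$ is a quotient of the pullback of $\sE^*$ twisted by $\sO_{\bbP(\sE)}(1)$. This is a nef bundle twisted by a strictly nef line bundle, so it is strictly nef.
\end{proof}

\subsection{Examples}
We apply the criterion to unitary groups of division algebras, whose Shimura varieties are familiar from the work of Kottwitz \cite{Kot}.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $F$ be a totally real field of degree $m+1$ and $E$ a totally imaginary quadratic extension. Choose a prime of $F$ which splits in $E$. Let $B$ be the central division algebra over $E$ with invariants $\pm1/(r+1)$ at the two primes above it, and $0$ elsewhere. It has degree $r+1$ and trivial corestriction to $F$, so by Albert's theorem it has an involution $*$ of the second kind.

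At each real place of $F$, the involution becomes the adjoint with respect to a Hermitian form on $\bbC^{r+1}$. By weak approximation we can prescribe the signatures of these forms, after conjugating $*$ by a Hermitian element of $B$. We choose signature $(r+1,0)$ at one place $\sigma_0$ and $(r,1)$ at the others.

Let $\bG=\SU(B,*)$ and let $\Gamma$ be a torsion-free arithmetic subgroup. For $\gamma\neq1$ in $\Gamma$, the element $\gamma-1$ of the division algebra $B$ is invertible. Hence Proposition \ref{prop:criterion} applies to $S=\Gamma\backslash D$, which has dimension $rm$. By Borel's density theorem $\Gamma$ is Zariski dense in $\bG$, and therefore dense in the compact group $\SU(r+1)$. Take for $T$ a smooth complete intersection of ample divisors of dimension $m$. Then $\pi_1(T)\to\Gamma$ is surjective by the Lefschetz theorem, and strict nefness is preserved by restriction.
\end{proof}

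The next example is not used later. It gives a rational manifold whose tangent bundle contains a \emph{nef} locally free subsheaf of full rank, but whose automorphism group has no open orbit. Thus the Campana--Peternell statement has no extension in the style of Andreatta--Wi\'sniewski.

\begin{example}
On $\bbP^2$, let $W=H^0(\sO(6))^*$ and let $\sA$ be the cokernel of $\sO(-6)\to W\otimes\sO$. This bundle is homogeneous and globally generated. It is also simple, because an endomorphism of $\sA$ induces an endomorphism of $W=H^0(\sA)$ preserving every line of the Veronese cone. We have $H^1(\sA)=H^2(\sO(-6))=H^0(\sO(3))^*$. A general class $\eta$ in this space defines a nonsplit extension
\[
0\to\sA\to\sV\to\sO\to0,
\]
and the line $\bbC\eta$ has finite stabilizer in $\mathrm{SL}_3$. Let $p\colon X\to\bbP^2$ be the bundle of lines in $\sV$.

The Lie algebra $\mathfrak t$ of a maximal torus of $\mathrm{SL}_3$ acts on $\sA$ and on $\sO$ by first order differential operators. Let $\sB$ be the sheaf of pairs $(\xi,\partial)$, where $\xi$ is a section of $\mathfrak t\otimes\sO$ and $\partial$ is an operator on $\sV$ with the same scalar symbol which induces $\xi$ on $\sA$ and on $\sO$. Then $\sB$ is an extension of $\mathfrak t\otimes\sO$ by $\sA$, so it is nef. The natural map $p^*\sB\to T_X$ is generically an isomorphism, since $\sA$ acts on the fibers by translations and the torus has an open orbit in $\bbP^2$.

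The group $\mathrm{Aut}^0(X)$ acts on $\bbP^2$ by automorphisms $g$ with $g^*\sV\cong\sV$. Such an isomorphism preserves $\sA$, which is the subsheaf generated by the global sections. As $\sA$ is simple, $g$ preserves $\bbC\eta$. Hence $\mathrm{Aut}^0(X)$ acts trivially on $\bbP^2$.
\end{example}

\section{Representations of large Shafarevich dimension}\label{sec:rep}

We return to the notation of Section \ref{sec:pre}.

\begin{thm}\label{thm:rep}
Assume that $s(\rho)>\delta(G)$. Then there are a totally real field $F\subset\bbC$, an $F$-form $\bG$ of $G$ and a Shimura variety $\Gamma\backslash D$ attached to $\bG$ with the following property. On a finite \'etale cover $T'$ of $T$ there is a holomorphic map $f\colon T'\to\Gamma\backslash D$ such that $\rho|_{\pi_1(T')}$ is the composition of $f_*$ with the inclusion $\Gamma\subset G$. If $\rho$ has relatively compact image, then $\Gamma\backslash D$ is compact.
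\end{thm}

The proof rests on two lemmas.

\begin{lemma}\label{lem:rigid}
If $s(\rho)>\rk G$, then $\rho$ is rigid and $\tr\Ad\rho(\gamma)$ is an algebraic integer for every $\gamma\in\pi_1(T)$.
\end{lemma}

\begin{proof}
Give $G$ its split $\bbQ$-structure. Let $R$ be any irreducible component of $\Hom(\pi_1(T),G)$ through $\rho$. It is defined over a number field; let $k$ be its function field over that field, and let $\tau\colon\pi_1(T)\to G(k)$ be the generic representation. Since $\rho$ is a specialization of $\tau$, we have $\ker\tau\subseteq\ker\rho$, and $\Ad\tau$ is absolutely irreducible. The Lie algebra of the Zariski closure of the image of $\tau$ is a nonzero invariant subspace, so $\tau$ is Zariski dense.

Suppose that some $x=\tr\Ad\tau(\gamma)$ is not an algebraic integer. Then the finitely generated field $k$ embeds in a finite extension of some $\bbQ_p$ in such a way that $|x|>1$. Indeed, this is clear for the subfield $\bbQ(x)$, whether $x$ is algebraic or not, and the embedding extends because $\bbQ_p$ has infinite transcendence degree. Under this embedding $\tau$ is unbounded. By Theorem \ref{thm:zuo}, a general point of $T$ lies on a $\tau$-finite subvariety of codimension at most $\rk G$. Such a subvariety is $\rho$-finite, contrary to the assumption.

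Hence the traces are constant on $R$, and they are algebraic integers. For $\rho'\in R(\bbC)$ it follows that $\Ad\rho'$ is isomorphic to the irreducible representation $\Ad\rho$. An isomorphism conjugates $\Ad G$ into itself, so $\rho'$ differs from $\rho$ by an automorphism of $G$. The outer automorphism group is finite. Thus $R(\bbC)$ is a finite union of conjugacy classes of the same dimension, hence a single one. Since $R$ was an arbitrary component through $\rho$, the representation is rigid.
\end{proof}

\begin{lemma}\label{lem:level}
Assume that $\rho$ is rigid and $s(\rho)\geqslant\delta(G)$. Then the grading in Theorem \ref{thm:simpson} satisfies $\fg^j=0$ for $|j|\geqslant2$.
\end{lemma}

\begin{proof}
Suppose not. Set $n=\dim T$ and $\delta=\delta(G)$, and let $Y$ be a flag variety of $G$ of dimension $\delta$. The Hodge filtration $F^i=\bigoplus_{j\geqslant i}\fg^j$ defines a holomorphic map $\Phi\colon\widetilde T\to\check D$, where $\check D$ is the flag variety of conjugates of this filtration.

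Let $I\subseteq\check D\times Y$ be the closed $G$-orbit. It consists of the pairs whose stabilizers contain a common Borel subgroup. Let $c$ be its codimension. Since $I$ dominates $\check D$, we have $c\leqslant\delta$. The set
\[
J=\{(t,y)\in\widetilde T\times Y\mid(\Phi(t),y)\in I\}
\]
is a fiber bundle over $\widetilde T$, and is a complex manifold of dimension $n+\delta-c$.

\smallskip
\textit{1st Step. The projection $\Psi\colon J\to Y$ has rank at most $\delta-1$ everywhere.}
Fix $(t,y)\in J$. Let $F^\bullet$ be the filtration $\Phi(t)$ and let $\fp$ be the Lie algebra of the stabilizer of $y$. As $I$ is homogeneous, the image in $\check D\times Y$ of a tangent vector of $J$ has the form $(\xi\bmod F^0,\ \xi\bmod\fp)$ with $\xi\in\fg$. Griffiths transversality gives $\xi\in F^{-1}$. It therefore suffices to show that $F^{-1}+\fp\neq\fg$.

Choose a Borel subalgebra in $F^0\cap\fp$ and a Cartan subalgebra in it. The filtration is split by a dominant element of this Cartan subalgebra, and both $F^{-1}$ and $\fp$ are sums of weight spaces. The lowest root has minimal degree, which is at most $-2$ by assumption. So its root space does not lie in $F^{-1}$. It does not lie in $\fp$ either, since together with the Borel subalgebra it generates $\fg$.

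\smallskip
\textit{2nd Step. The fibers of $\Psi$ are atypical.}
Choose $(t,y)\in J$ such that the image of $t$ in $T$ lies outside the set $\Sigma$ of Lemma \ref{lem:general}. Let $I_y\subseteq\check D$ be the fiber of $I$ over $y$, which has codimension $c$. By the first step and the semicontinuity of fiber dimension, $\Phi^{-1}(I_y)\cong\Psi^{-1}(y)$ contains an irreducible germ $\cV$ at $t$ with
\[
\dim\cV\geqslant(n+\delta-c)-(\delta-1)=n-c+1.
\]
We view $\cV$ as a germ in the leaf of $\cP$ covered by $\widetilde T\times\{1\}$. The map $\cP\to\check D$ given by $(t',g)\mapsto g^{-1}\Phi(t')$ is algebraic, because the Hodge bundles on $T$ are algebraic. The preimage of $I_y$ contains $\cV$ and has dimension
\[
n+\dim G-c<\dim\cV+\dim G.
\]
By Lemma \ref{lem:AS}, the image of $\cV$ in $T$ lies in a subvariety $Z$ whose monodromy is not Zariski dense. Since $Z\not\subseteq\Sigma$, it is $\rho$-finite by Lemma \ref{lem:general}. Hence $s(\rho)\leqslant c-1<\delta$, a contradiction.
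\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
For every automorphism $\sigma$ of $\bbC$, the representation $\sigma\circ\rho$ is Zariski dense and has the same kernel as $\rho$. Since $\rk G\leqslant\delta(G)$, both lemmas apply to it.

Let $F$ be the field generated by the traces of $\Ad\rho$. It is algebraic by Lemma \ref{lem:rigid}, and it lies in a finitely generated field, so it is a number field. By Theorem \ref{thm:simpson}, every $\Ad(\sigma\circ\rho)$ has real traces. Thus $F$ is totally real. By Vinberg's theorem \cite{Vin}, there is a basis of $\fg$ in which $\Ad\rho$ takes values in $\mathrm{GL}_N(F)$, where $N=\dim G$. The Zariski closure of the image is an $F$-form $\bG$ of $G$.

By Burnside's theorem, the image of $\Ad\rho$ contains a basis of the matrix algebra $M_N(F)$. Since all traces are integral, the $\sO_F$-algebra generated by the image lies in the lattice dual to this basis for the trace form. It is therefore an order, and it preserves a lattice in $F^N$. So the image of $\rho$ lies in an arithmetic subgroup of $\bG(F)$. On a finite \'etale cover $T'$, it lies in a torsion-free arithmetic subgroup $\Gamma\subset\prod\bG_\sigma$.

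Let $\sigma$ be a real place of $F$, extended to an automorphism of $\bbC$. The real form defined by $\sigma$ is the real Zariski closure of the image of $\sigma\circ\rho$. By Theorem \ref{thm:simpson} and Lemma \ref{lem:level}, its Lie algebra carries a polarized variation of Hodge structure with grading $\fg^{-1}\oplus\fg^0\oplus\fg^1$. If the grading is trivial, $\bG_\sigma$ is compact. Otherwise the $\bG_\sigma$-orbit of the grading is the Hermitian symmetric domain of $\bG_\sigma$ \cite[1.1]{Del}. The period maps together give an equivariant holomorphic map $\widetilde T\to D$, which descends to $f\colon T'\to\Gamma\backslash D$. There is at least one noncompact place, since $\Gamma$ is infinite.

If $\rho$ has relatively compact image, then the given embedding $F\subset\bbC$ is a compact place. In that case $\Gamma\backslash D$ is compact.
\end{proof}

\section{Proof of the structure theorems}\label{sec:structure}

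We may assume $\dim T>0$, and we use the notation of Section \ref{sec:monodromy}. After replacing $T$ by a finite \'etale cover, the image of $\varrho$ is dense in $K$. We obtain Zariski dense representations $\rho_j\colon\pi_1(T)\to G_j$ with relatively compact images. If a curve is $\rho_j$-finite for every $j$, then its monodromy under $\varrho$ is virtually central in $K$. Thus Lemma \ref{lem:curves} shows that
\begin{equation}\label{eq:large}
\text{no curve in $T$ is $\rho_j$-finite for all $j$.}
\end{equation}
The same holds on any finite \'etale cover of $T$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call an index $j$ \emph{large} if $s(\rho_j)>\delta(G_j)$, and \emph{small} otherwise. We apply Theorem \ref{thm:rep} to the large indices. On a common finite \'etale cover $T'$, we get a morphism
\[
f\colon T'\longrightarrow S=\prod_{j\text{ large}}S_j
\]
to a compact Shimura variety.

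Let $Z$ be an irreducible component of a fiber of $f$, and let $t\in Z$. Then $Z$ is $\rho_j$-finite for every large $j$. For each small $j$, Lemma \ref{lem:general} provides a $\rho_j$-finite subvariety $Z_j\subseteq T'$ through $t$ of codimension at most $\delta(G_j)$. By \eqref{eq:large}, the intersection of $Z$ with all these $Z_j$ contains no curve. It is nonempty, and $T'$ is smooth. Hence Lemma \ref{lem:sum} yields
\[
\dim Z\leqslant\sum_{j\text{ small}}\delta(G_j)\leqslant e\leqslant r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
In case (2) we have $K=\PU(e+1)$. In case (1), the Lie algebra of $\prod G_j$ is a nonzero semisimple subalgebra of $\mathfrak{sl}_3$, so it is $\mathfrak{sl}_2$ or $\mathfrak{sl}_3$. In both cases $a=1$ and $G_1$ is of type $A$. By \eqref{eq:large} and Lemma \ref{lem:sum},
\[
s(\rho_1)=\dim T>r\geqslant\delta(G_1).
\]
Let $f$ be the morphism given by Theorem \ref{thm:rep}. It contracts no curve, by \eqref{eq:large}, so it is finite. In case (2), the monodromy of $Q\times_TT'$ is the composition of $f_*$ with the inclusion $\Gamma\subset\PU(e+1)$ at a compact place. This is the last assertion.
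\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank-one}]
Assume (1). By Theorem \ref{thm:LOY}, $X=Q$ is a $\bbP^1$-bundle over a manifold $T$ of dimension at least two. By Lemma \ref{lem:curves}, the filtration of $\sE$ is trivial and $K=\PU(2)$. So $Q$ and the flat bundle of $\varrho$ become isomorphic after pullback to $Q$. The scheme of isomorphisms between the two bundles is affine over $T$, so this isomorphism is constant along the fibers of $Q\to T$ and descends to $T$. Hence case (2) of Theorem \ref{thm:finite} applies. The forms of $\mathrm{PGL}_2$ are the groups of quaternion algebras, and (2) follows.

Assume (2). After passing to further finite \'etale covers, we may suppose that $\Gamma$ is a torsion-free arithmetic group of quaternions of norm one. No nontrivial element of $\SU(2)$ has the eigenvalue $1$, so Proposition \ref{prop:criterion} applies. Strict nefness is preserved by finite pullback and can be tested on a finite cover. Therefore $T_{X/T}$ is strictly nef.
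\end{proof}

\section{Proof of the arithmetic hyperbolicity}\label{sec:arith}

The following consequence of Faltings' theorem is well known; compare Ullmo \cite{Ull}.

\begin{lemma}\label{lem:faltings}
Let $T$ be a projective manifold over a number field $k$. Let $f\colon T'\to S$ be a morphism from a finite \'etale cover of $T_\bbC$ to a compact Shimura variety whose factors are of type $A$, $B$ or $C$. If $f$ is finite, then $T(k)$ is finite. If $f$ is nonconstant, then $T(k)$ is not Zariski dense.
\end{lemma}

\begin{proof}
Shimura varieties of these types are of abelian type \cite[Proposition 2.3.10]{Del}. Hence a finite \'etale cover of $S$ has a finite morphism to a fine moduli space $\mathcal A$ of polarized abelian varieties with level structure. Replacing $T'$ by a further cover, we obtain a morphism $h\colon T'\to\mathcal A$ which is finite, respectively nonconstant. The cover $T'$ is defined over $\overline\bbQ$. By spreading out and specializing, we may assume that $h$ is defined over $\overline\bbQ$ as well, and that it is still finite, respectively nonconstant.

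By the Chevalley--Weil theorem, there is a number field $k'$, over which $T'$ and $h$ are defined, such that every point of $T(k)$ lifts to $T'(k')$. Since $T'$ is projective, the abelian varieties given by $h(T'(k'))$ have good reduction outside a fixed finite set of primes. By \cite{Fal}, there are only finitely many of them. So $T'(k')$ lies in finitely many fibers of $h$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lang}]
Under the assumptions of Theorem \ref{thm:finite}, the first assertion follows from Lemma \ref{lem:faltings}. This covers the case $r=1$ and $\dim T\geqslant2$. If $\dim T=1$, then $T$ is a curve of genus at least two, and we conclude by the Mordell conjecture \cite{Fal}.

Now let $r\leqslant6$ and $\dim T>r$. The morphism $f$ of Theorem \ref{thm:main} is nonconstant. The Lie algebra of each $G_j$ has a nontrivial module of dimension at most $7$, so it is of type $A$, $B$, $C$ or $G_2$. Type $G_2$ has no Hermitian real form. Hence all factors of $S$ are of type $A$, $B$ or $C$, and Lemma \ref{lem:faltings} applies.
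\end{proof}

\end{document}
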